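\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pbw}{pbw}
\DeclareMathOperator{\ad}{ad}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\Bbbk}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
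\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Bott}{\mathrm{Bott}}

\title[Fedosov dg manifolds associated with morphisms]{Fedosov dg manifolds associated with morphisms of dg manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We attach a Fedosov dg manifold to every morphism of dg manifolds.
The inclusion $A[1]\to L[1]$ determined by a Lie pair gives back the construction of Sti\'enon--Xu.
Fedosov's equations have a unique solution in formal power series, in smooth functions (over $\RR$), and in convergent series (for analytic data), and we obtain it in closed form from a single flow.
We strengthen the Dolgushev--Fedosov quasi-isomorphism to an isomorphism with a linear model.
Finally, we prove that a foliation, or a complex involutive structure, admits a convergent Fedosov vector field if and only if it is transversely analytic.
\end{abstract}

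\maketitle

\tableofcontents

\section*{Introduction}

Fedosov's method trades the functions on a manifold for a flat bundle of algebras of power series, to which local formulas can be applied one fiber at a time \cite{Fe,EW}.
This is how Dolgushev \cite{Do} globalized Kontsevich's formality theorem.
To treat singular spaces in the same way, one needs Fedosov resolutions for the geometric structures which represent them.

Sti\'enon--Xu \cite{SX} supplied such resolutions for Lie pairs, i.e.\ for inclusions $A\subset L$ of Lie algebroids over a manifold $M$.
Regular foliations and complex manifolds are examples.
From a splitting of $L\to B=L/A$ and an $L$-connection $\nabla$ on $B$, they built a homological vector field $Q$ on $L[1]\oplus B$, formal along $B$, in two ways: from the Poincar\'e--Birkhoff--Witt map of~\cite{LGSX} and, for torsion-free $\nabla$, by Fedosov's iteration.
They proved that the two constructions agree and that the functions on $(L[1]\oplus B,Q)$ contract onto the Chevalley--Eilenberg complex of $A$.
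For matched pairs, they also summed the series defining the augmentation map of this contraction.

Our goal is to remove three limitations of that theory.
It requires an injective morphism of Lie algebroids, which rules out singular foliations and higher algebroids; it is purely formal; and it identifies the Fedosov dg manifold only up to homotopy.

Let $f:\cX\to\cY$ be any morphism of dg manifolds.
We extend $f$ to a submersion of graded manifolds $N\to\cY$, where $N$ is a vector bundle over $\cX$, and we pose Fedosov's equations on $\cF=N\oplus N[-1]$.
Our first main result, Theorem~\ref{thm:main}, says that these equations have a unique solution $Q$.
This holds for formal power series, for smooth functions near $\cX$ when the ground field is $\RR$, and for convergent series when the data are analytic.
No iteration is involved: the graph of $Q$ is obtained by moving a linear subbundle along the flow of an explicit vector field --- see Theorem~\ref{thm:closed}.
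For a morphism $A\to L$ of Lie $n$-algebroids, $\cF$ is $L[1]\oplus(L\oplus A[1])$, so the cone of the morphism takes the place of $B$.

Our second main result, Theorem~\ref{thm:linear}, says that $(\cF,Q)$ is \emph{isomorphic} to a linear dg manifold which depends only on $\cX$ and $N$.
The Dolgushev--Fedosov contraction follows at once.
For a Lie pair, we get
\[ (L[1]\oplus B,\,Q)\ \cong\ (A[1]\oplus B[1]\oplus B,\ d_A^{\Bott}-\delta), \]
where $\delta$ is the Koszul differential.
We recover both main theorems of~\cite{SX}, for arbitrary connections, and we sum the augmentation map for all Lie pairs --- see Theorem~\ref{thm:pairs}.

As an application, we determine when a convergent Fedosov vector field exists for a smooth involutive subbundle $A\subset T_M\otimes\KK$, with $\KK=\RR$ or $\CC$.
This happens exactly when $A$ has a transverse analytic structure (Theorem~\ref{thm:conv}).
In particular, smooth solutions cannot in general be replaced by convergent ones, and a smooth complex Lie pair need not have any Fedosov dg manifold holomorphic along $B$.

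Several earlier works are close to ours.
Batakidis--Voglaire \cite{BV} found the iteration for Lie pairs independently of~\cite{SX}.
Bandiera--Sti\'enon--Xu \cite{BSX} showed that the augmentation map is multiplicative, and Chang--Liao \cite{CL} compared the formal Fedosov dg manifolds arising from different choices.
Liao--Sti\'enon \cite{LS} and Liao--Sti\'enon--Xu \cite{LSX} treated graded and dg manifolds, and Cattaneo--Jiang \cite{CJ} constructed fibrant replacements of $L_\infty$ algebroids.
These three constructions are formal and, in the present language, concern morphisms whose target is a shifted tangent bundle.
Convergence for the pair $(T_M,0)$ with an analytic torsion-free connection was proved by Emmrich--Weinstein \cite[Section~6]{EW} using majorants.
Factorizations of morphisms of dg manifolds of positive amplitude appear in~\cite{BLX}, and a local splitting theorem for dg manifolds in~\cite{KLS}.

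Our main tool, the linearization of Euler-like vector fields, is borrowed from Bursztyn--Lima--Meinrenken \cite{BLM}.
For real Lie pairs, a smooth model and its normal form could also be extracted from their splitting theorem and the exponential map of~\cite{LGSX}.
The use of the flow of a spray goes back to work on local integration, notably~\cite{CMS}; see also~\cite{SS}.

\section*{Terminology and notations}

\subsubsection*{Dg manifolds}
The ground field $\KK$ is $\RR$ or $\CC$.
Graded manifolds are $\mathbb{Z}$-graded and finite-dimensional.
A homogeneous function is locally a formal power series in the coordinates of nonzero degree with smooth $\KK$-valued coefficients.
Vector fields are derivations of the form $\sum a^k\,\partial/\partial z^k$, and brackets are graded commutators.
The homological vector field of a dg manifold $\cX$ is written $d_\cX$.

\subsubsection*{Three categories}
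Let $V$ be a graded vector bundle of finite rank over a graded manifold $\cX$ with support $M$.
We only use the germ of $V$ along its zero section.
It is described by a sheaf $\cO_V$ on $M$ of one of the following kinds.
\begin{itemize}
\item \emph{Formal:} the sections are formal power series in all fiber coordinates, with coefficients in $\cO_\cX$.
\item \emph{Smooth:} $\KK=\RR$ and the sections are germs of smooth functions on $V$. A global section is thus defined on an actual neighborhood of $M$.
\item \emph{Analytic:} all manifolds, maps, and auxiliary choices are real analytic. The sections are power series in the coordinates of nonzero degree whose coefficients extend, near each point of $M$, to holomorphic functions of the degree $0$ coordinates on a common domain.
\end{itemize}
Unless otherwise stated, our results hold in all three categories.
Taylor expansion along the zero section maps the last two to the first.

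\subsubsection*{Charts}
Let $\fm\subset\cO_V$ be the ideal of the zero section.
A \emph{chart} consists of lifts to $\cO_V$ of local coordinates on $\cX$, together with lifts to $\fm$ of a local basis of the $\cO_\cX$-module $\fm/\fm^2$.
By the inverse function theorem, every chart is a coordinate system.
The ideal generated by a family $v=(v^i)$ is written $(v)$.

\section{Preliminaries}

\subsection{Flows and Euler-like vector fields}

\begin{lemma}\label{lem:flow}
Let $Y_t$, $t\in[0,1]$, be a smooth family of degree $0$ vector fields on $V$ vanishing along $\cX$.
In the formal category, assume that there is an ideal $\fa\subset\fm$ with $Y_t\fa^n\subset\fa^{n+1}$ for all $n\geqslant0$.
Then there is a unique family of automorphisms $\Phi_t$ of the germ $V$ satisfying $\Phi_0=\id$ and $\dot\Phi_t=\Phi_tY_t$ on $\cO_V$.
\end{lemma}

\begin{proof}
In the formal category, Picard's iteration converges $\fm$-adically.
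In the other two, expand the flow equation in the coordinates of nonzero degree.
The constant terms satisfy an ordinary differential equation for which the points of $M$ are equilibria, so they exist on $[0,1]$ for all initial values near $M$.
The terms of each higher order satisfy a linear equation with coefficients built from the lower order terms, so they exist on the same domain.
Reversing time gives the inverse.
\end{proof}

When $Y_t=Y$ is constant, we write $\Phi_1=e^Y$.
The next lemma is a graded version of the linearization theorem of~\cite{BLM}, and has the same proof.

\begin{lemma}\label{lem:euler}
Let $(u,v)$ be a chart with $v^i\in\fm$. Set $\fa=(v)$ and $\cE=\sum v^i\,\partial/\partial v^i$.
Let $Z$ be a vector field of degree $0$ such that $Z\cO_V\subset\fa$ and $Zv^i\equiv v^i\bmod\fa^2$.
Then $Z=\Psi\cE\Psi^{-1}$ for a local automorphism $\Psi$ which preserves $\fa$ and induces the identity on $\cO_V/\fa$ and on $\fa/\fa^2$.
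Consequently, the projections
\[ \ker Z\to\cO_V/\fa\qquad\text{and}\qquad\ker(Z-\id)\to\fa/\fa^2 \]
are bijective.
If $Z=\cE-U$ with $[\cE,U]=U$, one can take $\Psi=e^U$.
\end{lemma}

\begin{proof}
Let $m_t$ be the substitution $v\mapsto tv$. Set $Y=Z-\cE$ and $Y_t=t^{-1}m_tYm_t^{-1}$.
Since $Yu\in\fa$ and $Yv\in\fa^2$, the coefficients $Y_tu=t^{-1}m_t(Yu)$ and $Y_tv=t^{-2}m_t(Yv)$ extend smoothly to $t=0$, and $Y_t\fa^n\subset\fa^{n+1}$.
Hence the flow $\Phi_t$ of Lemma~\ref{lem:flow} exists, preserves $\fa$, and induces the identity on $\cO_V/\fa$ and $\fa/\fa^2$.

The family $Z_t=\cE+tY_t=m_tZm_t^{-1}$ satisfies $t\dot Z_t=[\cE,Z_t]=t[\cE,Y_t]$, so that $\dot Z_t=[Z_t,Y_t]$.
Therefore $\Phi_tZ_t\Phi_t^{-1}$ is constant, and we take $\Psi=\Phi_1^{-1}$.

A solution of $\cE g=kg$ satisfies $m_tg=t^kg$. It is thus independent of $v$ if $k=0$ and linear in $v$ if $k=1$. This gives the two bijections.
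Finally, if $Z=\cE-U$ with $[\cE,U]=U$, then $Y_t=-U$ for all $t$.
\end{proof}

\subsection{A splitting principle}

The following proposition will be applied to three different dg manifolds.

\begin{proposition}\label{pro:split}
Let $D$ be a homological vector field on $V$, and let $K$ be a vector field of degree $-1$ with $K^2=0$.
Suppose that, near each point, there is a chart $(u,\chi,\eta)$ with $\chi^i,\eta^i\in\fm$ and
\begin{equation}\label{eq:hyp}
D\chi^i=\eta^i,\qquad K\cO_V\subset(\chi),\qquad K\chi^i=0,\qquad K\eta^i\equiv-\chi^i\bmod(\chi)^2 .
\end{equation}
Set $\fa=(\chi,\eta)$ and $Z=-[D,K]$.
\begin{enumerate}
\item Every function $g$ is congruent modulo $\fa$ to a unique $\hat g\in\ker Z$.
The map $g\mapsto\hat g$ is a morphism of algebras with kernel $\fa$ which commutes with $D$. Moreover,
\begin{equation}\label{eq:hat}
K\hat g=0\qquad\text{and}\qquad\hat g\equiv g+[D,K]g\bmod\fa^2 .
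\end{equation}
\item There are unique functions $\tilde\chi^i\equiv\chi^i\bmod\fa^2$ with $Z\tilde\chi^i=\tilde\chi^i$.
With $\tilde\eta^i=D\tilde\chi^i$, the system $(\hat u,\tilde\chi,\tilde\eta)$ is a chart in which $Z$ is the Euler vector field of $(\tilde\chi,\tilde\eta)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Both $D$ and $K$ preserve $\fa$, and both commute with $Z$ because $D^2=K^2=0$.
We have $Z\cO_V\subset D(\chi)+(\chi)\subset\fa$.
Modulo $\fa^2$, we have $Z\chi^i=-K\eta^i\equiv\chi^i$ and $Z\eta^i=-DK\eta^i\equiv\eta^i$.
So Lemma~\ref{lem:euler} applies with $v=(\chi,\eta)$, and provides $\hat g$ and $\tilde\chi^i$.

The kernel of $Z$ is a subalgebra stable under $D$ and $K$.
By uniqueness, $g\mapsto\hat g$ is multiplicative and commutes with $D$.
Also $K\hat g\in\fa\cap\ker Z=0$.
Since $Z$ acts as the identity on $\fa/\fa^2$, we get $Zg=Z(g-\hat g)\equiv g-\hat g\bmod\fa^2$, which completes~\eqref{eq:hat}.
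Lastly, $\tilde\eta^i\equiv\eta^i\bmod\fa^2$ and $Z\tilde\eta^i=\tilde\eta^i$, which proves~(2).
\end{proof}

\section{Fedosov dg manifolds for morphisms}

Throughout this section and the next, $f:\cX\to\cY$ is a morphism of dg manifolds.

\subsection{Fedosov's equations}

A \emph{thickening} of $f$ is a graded vector bundle $N\to\cX$ together with a morphism of graded manifolds $p:N\to\cY$, defined on the germ of $N$, which extends $f$ and whose differential is surjective along $\cX$.
No differential on $N$ is assumed.

\begin{examples}\label{ex:thick}\strut
\begin{enumerate}
\item In the formal and smooth categories, every morphism has a thickening. Take $N=f^*T_\cY$ and let $p$ be the exponential map of an affine connection on $\cY$, which exists by Lemma~\ref{lem:flow} applied to the geodesic spray.
If $f$ is an immersion, one may restrict $p$ to a complement of $T_\cX$, and then $dp$ is bijective.
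\item For a Lie pair $(L,A)$ with $B=L/A$, take $\cX=A[1]$, $\cY=L[1]$, and $N=A[1]\oplus B[1]$. A splitting $j:B\to L$ gives an isomorphism $p:N\to\cY$.
\item For a morphism $f:A[1]\to L[1]$ of split Lie $n$-algebroids over $M$, take $N=A[1]\oplus L[1]$ and $p(a,l)=f(a)+l$.
With $L=T_M$, this covers the universal Lie $\infty$-algebroid of any singular foliation with a geometric resolution of finite length \cite{LLS}.
\end{enumerate}
\end{examples}

Fix a thickening. Set $E=N[-1]$ and $\cF=N\oplus E$, the sum being taken over $\cX$, and let $\pi:\cF\to\cY$ be the projection to $N$ followed by $p$.
Let $x$ denote coordinates on $\cX$, let $\xi^i$ be linear coordinates on $N$, and let $\chi^i$ be the corresponding coordinates on $E$, so that $|\chi^i|=|\xi^i|-1$.
The ideal of $\cX$ in $\cF$ is $J=(\xi,\chi)$.
The vector fields
\[ \delta=\sum\xi^i\frac{\partial}{\partial\chi^i}\qquad\text{and}\qquad\kappa=\sum\chi^i\frac{\partial}{\partial\xi^i} \]
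are globally defined and $\cO_\cX$-linear.

\begin{definition}
A vector field $P$ of degree $+1$ on $\cF$ is \emph{admissible} if
\begin{enumerate}
\item[(a)] $P\pi^*=\pi^*d_\cY$;
\item[(b)] $P$ preserves $J$ and induces $d_\cX$ on $\cO_\cF/J$;
\item[(c)] $P\chi^i\equiv-\xi^i\bmod(\chi)$.
\end{enumerate}
An admissible $Q$ with $Q^2=0$ is a \emph{Fedosov vector field}, and $(\cF,Q)$ is then a \emph{Fedosov dg manifold} of $f$.
\end{definition}

Call a vector field on $\cF$ \emph{vertical} if it kills $\pi^*\cO_\cY$, and \emph{linear} if it commutes with $\sum\chi^i\,\partial/\partial\chi^i$.
A \emph{framing} is a family of local bases
\[ (e_\mu)=(\partial/\partial\chi^i,\ \varepsilon_a) \]
of the $\cO_\cF$-module of vertical vector fields, covering $M$, such that the $\varepsilon_a$ are linear and the transition matrices have entries in $\cO_\cX$.
When $dp$ is bijective, there are no $\varepsilon_a$ and nothing has to be chosen.
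For a vertical vector field $X=\sum X^\mu e_\mu$, the expression
\[ \kappa_\natural X=\sum\kappa(X^\mu)\,e_\mu \]
is well defined because $\kappa$ is $\cO_\cX$-linear.

\begin{lemma}\label{lem:data}
In the formal and smooth categories, there exist a framing and an admissible vector field $P$ such that $P+\delta$ is linear.
\end{lemma}

\begin{proof}
Using partitions of unity, choose a splitting of $dp$, an isomorphism of $\ker dp$ with the pull-back of its restriction to $\cX$, and a connection on the vector bundle $\cF\to N$.
The horizontal lifts of the frames of $\ker dp$ pulled back from $\cX$ serve as the $\varepsilon_a$.

The splitting lifts $d_\cY$ to a vector field $d'$ on $N$.
Since $f$ is a dg morphism, $d_\cX-d'|_\cX$ lies in $\ker dp$.
Extend it to a section of $\ker dp$, add it to $d'$, lift the result horizontally to $\cF$, and subtract $\delta$. This gives $P$.
\end{proof}

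We can now state the first main theorem.

\begin{theorem}\label{thm:main}
Let $f:\cX\to\cY$ be a morphism of dg manifolds, equipped with a thickening, a framing, and an admissible vector field $P$.
In each of the formal, smooth, and analytic categories, there exists a unique admissible vector field $Q$ satisfying Fedosov's equations
\[ Q^2=0\qquad\text{and}\qquad\kappa_\natural(Q-P)=0 . \]
\end{theorem}

Every Fedosov vector field arises in this way, as one sees by taking $P=Q$.

\subsection{Construction by way of the manifold of lifts}

Let $\mathbf d$ be the de Rham differential of $\cF$.
The ideal of the de Rham algebra generated by the elements $\mathbf d\pi^*g-\pi^*d_\cY g$, with $g\in\cO_\cY$, is stable under $\mathbf d$ because $d_\cY^2=0$.
So $\mathbf d$ induces a differential $D$ on the quotient.
Since $\pi$ is a submersion and $P$ lifts $d_\cY$, the quotient is locally the free graded commutative $\cO_\cF$-algebra on the generators $\theta^\mu$ determined by
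\begin{equation}\label{eq:D}
Du=Pu+\sum\theta^\mu e_\mu(u),\qquad u\in\cO_\cF .
\end{equation}
The $\theta^\mu$ transform by matrices with entries in $\cO_\cX$.
Thus $(\xi,\chi,\theta)$ are the fiber coordinates of a vector bundle $\cG\to\cX$, on whose germ $D$ is a homological vector field.
We call $\cG$ the \emph{manifold of lifts}, and we write $\fm=(\xi,\chi,\theta)$.
Extend $\kappa$ to a vector field $K$ on $\cG$ by $K\theta^\mu=0$.

Let $X=\sum X^\mu e_\mu$ be a vertical vector field of degree $+1$ with $X^\mu\in J$.
Its graph has ideal $\fq_X=(\theta^\mu-X^\mu)$, the kernel of the substitution
\[ \gamma:\cO_\cG\to\cO_\cF,\qquad\theta^\mu\mapsto X^\mu , \]
and $\cO_\cG=\cO_\cF\oplus\fq_X$.

\begin{lemma}\label{lem:graph}
Set $Q=P+X$.
\begin{enumerate}
\item $Q^2=0$ if and only if $\fq_X$ is stable under $D$. In that case, $\gamma D=Q\gamma$.
\item $\kappa_\natural X=0$ if and only if $\fq_X$ is stable under $K$. In that case, $\gamma K=\kappa\gamma$ and $Q$ is admissible.
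\item The ideal $\fm$ is stable under $D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $e_\mu$ are part of a local basis of vector fields. Hence, by~\eqref{eq:D}, the elements $Du-Qu$ with $u\in\cO_\cF$ generate $\fq_X$.
We have $\gamma Du=Qu$, and therefore $\gamma D(Du-Qu)=-Q^2u$. This proves the equivalence.
If $\fq_X$ is stable, $\gamma D$ and $Q\gamma$ agree on both $\cO_\cF$ and $\fq_X$.

(2) The function $K(\theta^\mu-X^\mu)=-\kappa X^\mu$ belongs to $\cO_\cF$, so it belongs to $\fq_X$ only if it vanishes.
This gives the equivalence, and $\gamma K=\kappa\gamma$ follows as in~(1).
Conditions (a) and (b) for $Q$ are clear.
The part of the equation $\kappa X^\mu=0$ which is linear in $\chi$ says that $X^\mu|_{\chi=0}$ does not depend on $\xi$.
As $X^\mu\in J$, we get $X^\mu\in(\chi)$, which gives (c).

(3) The ideal $\fm$ is generated by $J$ and the elements $Du-Pu$.
By (b), we have $DJ\subset\fm$ and $D(Du-Pu)=-DPu\equiv-P^2u\equiv0\bmod\fm$.
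\end{proof}

Write $(\theta^\mu)=(\zeta^i,\vartheta^a)$ according to $(e_\mu)=(\partial/\partial\chi^i,\varepsilon_a)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\eta^i=D\chi^i$. By~\eqref{eq:D}, condition (c), and the linearity of the $\varepsilon_a$,
\begin{equation}\label{eq:eta}
\eta^i\equiv\zeta^i-\xi^i\bmod(\chi).
\end{equation}
Hence $(x,\xi,\vartheta,\chi,\eta)$ is a chart on $\cG$.
The vector field $K$ squares to zero, kills the $\chi^i$, and takes its values in $(\chi)$.
It therefore maps $(\chi)$ into $(\chi)^2$, and \eqref{eq:eta} gives $K\eta^i\equiv-\chi^i\bmod(\chi)^2$.
So Proposition~\ref{pro:split} applies, with $u=(x,\xi,\vartheta)$ and $\fa=(\chi,\eta)$.

\emph{Existence.}
Let $\fq$ be the ideal generated by the functions $\hat g$ with $g\in\fm$.
It is globally defined and contained in $\fm$.
It is stable under $D$ by Lemma~\ref{lem:graph}(3), and under $K$ by~\eqref{eq:hat}.
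Since $\fm=(\xi,\vartheta)+\fa$, we have locally $\fq=(\hat\xi,\hat\vartheta)$.
By~\eqref{eq:hat} and~\eqref{eq:eta}, the congruences
\begin{equation}\label{eq:trans}
\hat\xi^i\equiv\xi^i+\eta^i+KD\xi^i\equiv\zeta^i
\qquad\text{and}\qquad
\hat\vartheta^a\equiv\vartheta^a+KD\vartheta^a\equiv\vartheta^a
\end{equation}
hold modulo $(\chi)+\fm^2$.
Thus $(x,\xi,\chi,\hat\xi,\hat\vartheta)$ is a chart, and $\cO_\cG=\cO_\cF\oplus\fq$.

Let $X^\mu\in\cO_\cF$ be defined by $\theta^\mu-X^\mu\in\fq$.
Then $X^\mu\in J$, and $X=\sum X^\mu e_\mu$ is globally defined.
The ideals $\fq_X\subset\fq$ are both complementary to $\cO_\cF$, so they are equal.
By Lemma~\ref{lem:graph}, $Q=P+X$ is a solution.

\emph{Uniqueness.}
Let $Q'=P+X'$ be any solution.
By (a) and (b), $X'$ is vertical with coefficients in $J$.
By Lemma~\ref{lem:graph}, the associated substitution $\gamma'$ intertwines $[D,K]$ with $[Q',\kappa]$.
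For $g\in\fm$, the function $\gamma'\hat g$ therefore lies in $J\cap\ker[Q',\kappa]$.

Now (c) shows that $(x,\chi,Q'\chi)$ is a chart on $\cF$ in which $Q'$ and $\kappa$ satisfy~\eqref{eq:hyp}, with $\fa=J$.
By Proposition~\ref{pro:split}(1), $J\cap\ker[Q',\kappa]=0$.
Hence $\fq_X\subset\fq_{X'}$, and $X=X'$.
\end{proof}

\subsection{A closed formula}

Suppose that $P+\delta$ is linear, as in Lemma~\ref{lem:data}.
In the chart $(x,\xi,\chi,\zeta,\vartheta)$ of $\cG$, set
\[ S=\sum\chi^i\Big(\frac{\partial}{\partial\xi^i}+\frac{\partial}{\partial\zeta^i}\Big)\qquad\text{and}\qquad U=[D,S]. \]
These vector fields are globally defined, since $S-K$ is contraction with $\sum\chi^i\,\partial/\partial\chi^i$.

\begin{theorem}\label{thm:closed}
If $P+\delta$ is linear, then $\hat g=e^Ug$ for every function $g$ of $(x,\xi,\vartheta)$.
Consequently, the solution of Fedosov's equations is $Q=P+\sum X^\mu e_\mu$, where $\theta^\mu=X^\mu$ is the solution of the system
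\[ e^U\xi^i=0,\qquad e^U\vartheta^a=0 . \]
\end{theorem}

\begin{proof}
Work in the chart $(x,\xi,\vartheta,\chi,\eta)$. Give weight $1$ to $\chi,\eta$ and weight $0$ to the other coordinates, and let $\cE$ be the corresponding Euler vector field.

Since $P+\delta$ and the $\varepsilon_a$ are linear, \eqref{eq:D} shows that $Du$ has weight $0$ whenever $u$ is one of the $x$ or $\xi$.
The equations $D^2u=0$ then show that $\sum(D\vartheta^a)\,\varepsilon_a(u)$ has weight $0$.
The $\varepsilon_a$ project to a frame of $\ker dp$, so each $D\vartheta^a$ has weight $0$.
Thus $D$ preserves weights.

In this chart, $S-K=\sum\chi^i\,\partial/\partial\eta^i$, so $[D,S-K]=\cE$ and $Z=\cE-U$.
Moreover, $\eta^i-\zeta^i+\xi^i$ is linear in $\chi$ with coefficients of weight $0$.
Hence $S\eta^i$ has weight $2$, while $S\xi^i=\chi^i$ and $S$ kills $x$, $\vartheta$, and $\chi$.
It follows that $[\cE,S]=S$ and $[\cE,U]=U$.
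By Lemma~\ref{lem:euler}, $\hat g=e^Ug$ for all $g$ of weight $0$.
The last assertion is the equality $\fq_X=(\hat\xi,\hat\vartheta)$.
\end{proof}

\section{Dolgushev--Fedosov quasi-isomorphisms}

\subsection{Linearization and contraction of the Fedosov dg manifold}

The \emph{linear model} $\mathcal C(E)$ is the vector bundle over $\cX$ with charts $(x,\chi,\eta)$ and homological vector field
\[ Q_0=d_\cX+\sum\eta^i\frac{\partial}{\partial\chi^i}. \]
Here the $\chi^i$ are linear coordinates on $E$, and a change of frame $\chi\mapsto\chi'$ acts on $\eta$ by $\eta'=Q_0\chi'$.
This dg manifold depends only on $\cX$ and $E$.
Let $\sigma:\cO_\cF\to\cO_\cX$ denote restriction to $\cX$.
Here is the second main theorem.

\begin{theorem}\label{thm:linear}
Every Fedosov dg manifold $(\cF,Q)$ is isomorphic to $(\mathcal C(E),Q_0)$ by an isomorphism which is the identity on $\cX$.
Furthermore, there are a morphism of dg algebras $\breve\tau:\cO_\cX\to\cO_\cF$ and a sheaf endomorphism $\breve h$ of $\cO_\cF$ of degree $-1$ such that
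\begin{gather*}
\sigma\breve\tau=\id,\qquad\breve\tau\sigma-\id=Q\breve h+\breve hQ,\\
\sigma\breve h=0,\qquad\breve h\breve\tau=0,\qquad\breve h^2=0,\qquad\kappa\breve\tau=0,\qquad\kappa\breve h=0 .
\end{gather*}
In the situation of Theorem~\ref{thm:closed}, we have $\breve\tau(g)=\gamma(e^Ug)$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{pro:split} to $Q$ and $\kappa$ in the chart $(x,\chi,Q\chi)$, where $\fa=J$ and $Z=-[Q,\kappa]$.
Set $\breve\tau(g)=\hat g$ for $g\in\cO_\cX$.
This is a morphism of dg algebras by (b), and it satisfies $\sigma\breve\tau=\id$ and $\kappa\breve\tau=0$.

The substitution $(x,\chi,\eta)\mapsto(\hat x,\tilde\chi,\tilde\eta)$ is a local isomorphism which intertwines $Q_0$ with $Q$.
If $\chi'^i=\sum g^i_j\chi^j$ with $g^i_j\in\cO_\cX$, the uniqueness in Proposition~\ref{pro:split}(2) gives $\tilde\chi'^i=\sum\breve\tau(g^i_j)\tilde\chi^j$.
So these local isomorphisms glue.

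Let $m_t$ be the substitution which multiplies $\tilde\chi$ and $\tilde\eta$ by $t$ and fixes $\hat x$.
For $t>0$, it is the flow of $Z$ at time $\log t$. It is therefore globally defined and commutes with $Q$ and $\kappa$. Also $m_0=\breve\tau\sigma$.
Since $\kappa$ takes its values in $J$, we may define
\[ \breve h=\int_0^1m_t\,\kappa\,\frac{dt}{t}. \]
Then $Q\breve h+\breve hQ=-\int_0^1m_tZ\,dt/t=m_0-\id$.
The remaining identities follow from $\sigma\kappa=0$, $\kappa\breve\tau=0$, and $\kappa^2=0$.

Finally, in the situation of Theorem~\ref{thm:closed}, the function $\gamma(e^Ug)$ is killed by $[Q,\kappa]$ and is congruent to $g$ modulo $J$. So it equals $\breve\tau(g)$.
\end{proof}

Combining this with Examples~\ref{ex:thick}(1), Lemma~\ref{lem:data}, and Theorem~\ref{thm:main}, we obtain:

\begin{corollary}
In the formal and smooth categories, every morphism of dg manifolds $\cX\to\cY$ factors as a quasi-isomorphism $\cX\hookrightarrow\cF$, which admits a dg retraction, followed by a dg submersion $\cF\to\cY$.
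\end{corollary}

\subsection{Dependence on the choices}

The factorization has the expected lifting property.
Part (2) below extends the existence statement of Chang--Liao \cite{CL} beyond Lie pairs and beyond the formal category.

\begin{proposition}
Let $(\cF,Q)$ be a Fedosov dg manifold of $f$.
\begin{enumerate}
\item In the formal and smooth categories, let $\cZ\to\cY$ be a submersion of dg manifolds. Every dg morphism $\cX\to\cZ$ over $\cY$ extends to a dg morphism $\cF\to\cZ$ over $\cY$.
\item If $dp$ is bijective, $Q$ is conjugate to every other Fedosov vector field $Q'$ on $\cF$ by an automorphism of $\cF$ over $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
In case (1), let $\cH$ be the germ along $\cX$ of $\cF\times_\cY\cZ$.
In case (2), $Q$ and $Q'$ project to the same vector field on $N$, and we let $\cH=(\cF,Q)\times_N(\cF,Q')$.
In both cases, $\cH\to\cF$ is a dg submersion, and the ideal $\fm$ of $\cX$ in $\cH$ is stable under the homological vector field $D$ of $\cH$.

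Identify $\cH$ with the sum of $\cF$ and a vector bundle over $\cX$ with fiber coordinates $w$.
In case (1), this is done by patching local fiber coordinates vanishing on $\cX$ with a partition of unity.
In case (2), take for $w$ the coordinates $\chi'$ of the second factor.
Extend $\kappa$ to $K$ by $Kw=0$.
Proposition~\ref{pro:split} applies in the chart $(x,w,\chi,Q\chi)$.

The functions $\hat g$ with $g\in\fm$ generate a global $D$-stable ideal, which is locally $(\hat w)$.
As $\hat w\equiv w\bmod(\xi,\chi)$, it is the ideal of a dg section $\cF\to\cH$ extending the inclusion of $\cX$. This proves~(1).
In case (2), Equation~\eqref{eq:hat} gives $\hat w\equiv\chi'+KQ'\chi'\equiv\chi'-\chi\bmod\fm^2$.
So the section is the graph of an automorphism.
\end{proof}

\subsection{Lie pairs}

Let $(L,A)$ be a Lie pair, $q:L\to B$ the quotient map, $j$ a splitting, and $\nabla$ an arbitrary $L$-connection on $B$.
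With the thickening of Examples~\ref{ex:thick}(2), we have $\cF=L[1]\oplus B$.
The $\chi^i$ form a frame of $B^\vee$, the $\xi^i$ are their images in $L^\vee$, and $\kappa=\sum\chi^i\,\iota_{j(\partial_i)}$, where $(\partial_i)$ is the dual frame of $B$.
The vector field $P=-\delta+d_L^\nabla$ is admissible and $P+\delta$ is linear.
Let $Q$ be the solution of Fedosov's equations.

We recall the formal constructions of~\cite{SX}.
By~\cite[Theorem~2.1]{LGSX}, there is an isomorphism of coalgebras $\pbw:\Gamma(SB)\to\mathcal U(L)/\mathcal U(L)\Gamma(A)$ over $C^\infty(M,\KK)$ determined by $\pbw(1)=1$ and
\begin{equation}\label{eq:pbw}
\pbw(b^{n+1})=j(b)\cdot\pbw(b^n)-\pbw(\nabla_{j(b)}b^n),\qquad b\in\Gamma(B),\ n\geqslant0 .
\end{equation}
The recursion only involves $\nabla$ along $j(B)$, so it is immaterial whether $\nabla$ extends the Bott connection.
The formula $\nabla^\lightning_ls=\pbw^{-1}(l\cdot\pbw(s))$ defines a flat $L$-connection on $SB$ by coderivations.
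The Chevalley--Eilenberg differential $d_L^{\nabla^\lightning}$ of its dual is a homological vector field on $\cF$ lifting $d_L$.

Let $\tau:\cO_\cX\to\cO_\cF$ be the inclusion given by $j$.
Let $h$ be $\kappa/n$ on functions homogeneous of order $n\geqslant1$ in $(\xi,\chi)$, and $0$ on functions of order $0$.
Then $\ker h=\ker\kappa$ and $h\delta+\delta h=\id-\tau\sigma$.
For torsion-free $\nabla$, the iteration of~\cite{SX} yields a homological vector field $P+X^\nabla$ with $X^\nabla\in\Gamma(L^\vee\otimes\hat S^{\geqslant2}B^\vee\otimes B)$ and $(h\otimes\id)X^\nabla=0$.
The contraction of~\cite{SX} consists of $\sigma$ and the series $\sum_k(h\varrho)^k\tau$ and $\sum_k(h\varrho)^kh$, where $\varrho=d_L^{\nabla^\lightning}+\delta$.

\begin{theorem}\label{thm:pairs}
For every Lie pair, splitting, and connection, the following hold.
\begin{enumerate}
\item In the formal category, $Q=d_L^{\nabla^\lightning}$. If $\nabla$ is torsion-free, $Q=P+X^\nabla$.
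\item We have $e^U\xi=\mathsf a+\mathsf C\zeta$, where $\mathsf a$ is a vector of functions on $\cF$ and $\mathsf C$ is an invertible matrix of functions on $B$, and
\[ Q\chi=P\chi-\mathsf C^{-1}\mathsf a . \]
\item $(L[1]\oplus B,Q)$ is isomorphic to $(A[1]\oplus B[1]\oplus B,\,d_A^{\Bott}-\delta)$.
\item In the formal category, $\sum_k(h\varrho)^k\tau=\breve\tau=\gamma\,e^U\tau$ and $\sum_k(h\varrho)^kh=\breve h$.
\item If $\KK=\RR$, the formal vector field $Q$ is the Taylor series of a smooth homological vector field on a neighborhood of $L[1]$ in $L[1]\oplus B$.
If $L$, $A$, $j$, and $\nabla$ are real analytic and $\KK=\RR$ or $\CC$, this series converges near each point of $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The second assertion follows from uniqueness.
For the first, we repeat a computation of~\cite{SX}, which does not use the torsion.
Set $X=d_L^{\nabla^\lightning}-P$. For $\beta\in\Gamma(B^\vee)$, $l\in\Gamma(L)$, and $s\in\Gamma(SB)$, duality gives
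\[ \langle\iota_lX\beta\,|\,s\rangle=-\langle\beta\,|\,\nabla^\lightning_ls-\nabla_ls-q(l)\odot s\rangle . \]
The right-hand side vanishes for $s=1$, so $X\beta\in(\chi)$ and $d_L^{\nabla^\lightning}$ is admissible.
By~\eqref{eq:pbw}, it also vanishes for $l=j(b)$ and $s=b^n$.
The component of order $n+1$ of $\kappa X\beta$ takes the value $\frac1{n!}\langle\iota_{j(b)}X\beta\,|\,b^n\rangle$ at $b$, so $\kappa_\natural X=0$. Uniqueness applies again.

(2) The functions $e^U\xi^i$ have degree $1$, so they are linear in $\zeta$ and the fiber coordinates of $L[1]$.
By~\eqref{eq:trans}, $\mathsf C=\id$ at $\chi=0$. Now apply Theorem~\ref{thm:closed}.

(3) The vector field $d_A^{\Bott}-\delta$ is homological, since the Bott connection is flat and $\delta$ is $A$-equivariant.
In the charts $(x,\chi,(d_A^{\Bott}-\delta)\chi)$, it is the vector field $Q_0$. Apply Theorem~\ref{thm:linear}.

(4) If $hu=0$, then $h\delta u=u-\tau\sigma u$, and so
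\[ (\id-h\varrho)u=\tau\sigma u-hQu . \]
By Theorem~\ref{thm:linear}, we have $h\breve\tau=0$ and $h\breve h=0$.
Hence $hQ\breve\tau=h\breve\tau d_A=0$ and $hQ\breve h=h(\breve\tau\sigma-\id-\breve hQ)=-h$.
We conclude that $(\id-h\varrho)\breve\tau=\tau$ and $(\id-h\varrho)\breve h=h$.
Since $h\varrho$ raises the order in $\chi$, the inverse of $\id-h\varrho$ is its geometric series.

(5) The Taylor series of the smooth or analytic solution is a formal solution, and the latter is unique.
\end{proof}

\begin{remark}
On $\cO_\cX$ and on the $\chi^i$, the derivation $U$ coincides with $\kappa\,d_L^\nabla$.
For a matched pair, $U$ therefore preserves $\Gamma(\Lambda A^\vee\otimes\hat SB^\vee)$ and restricts to the derivation $\mathscr D$ of~\cite{SX}.
In that case, (4) reduces to their formula $\breve\tau=\exp(\mathscr D)\circ\tau$.
Note also that the isomorphism in (3) is in general not $C^\infty(M)$-linear, so it does not linearize the projection to $L[1]$.
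\end{remark}

\begin{example}
Let $M$ be a point and $\nabla=0$.
Let $\lambda$ be the tautological $L$-valued function on $L[1]$, and set $T=\ad_{j\chi}$.
Then $U\lambda=j\eta-T\lambda$ and $U\chi=U\eta=0$. Solving $q\,e^U\lambda=0$ for $\eta$ gives
\[ Q\chi=-\Big(q\,\frac{1-e^{-T}}{T}\,j\Big)^{-1}q\,e^{-T}\lambda . \]
This is the classical expression for the action of a Lie algebra on a homogeneous space in exponential coordinates.
For $L=\mathfrak{so}(3)$ and $A=0$, it has poles.
So the series in Theorem~\ref{thm:pairs}(5) need not converge on the whole of $B$.
\end{example}

\section{Application: convergence and transverse analytic structures}

Let $L=T_M\otimes\KK$, and let $A\subset L$ be a smooth involutive subbundle of corank $r$.
A formal Fedosov vector field on $L[1]\oplus B$ is locally given by
\[ Q\chi^i=\sum_kc^i_k(x,\chi)\,dx^k , \]
where the $x^k$ now denote coordinates on $M$.
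We call it \emph{convergent} if, near each point of $M$, the $c^i_k$ are the Taylor series in $\chi$ of functions which are smooth in $(x,\chi)$ and holomorphic in $\chi$ on a ball around $0\in\CC^r$.

A \emph{transverse analytic structure} for $A$ is a family of smooth maps $y_a:W_a\to\KK^r$, defined on an open cover of $M$, with the following two properties.
The components of $dy_a$ form a frame of the annihilator of $A$; and, near each point of $W_a\cap W_b$, we have $y_a=H_{ab}\circ y_b$ for some $\KK$-analytic map $H_{ab}$.
For $\KK=\CC$, this is a hypo-analytic structure in the sense of~\cite{BCT}.

\begin{theorem}\label{thm:conv}
The Lie pair $(T_M\otimes\KK,A)$ admits a convergent Fedosov vector field if and only if $A$ admits a transverse analytic structure.
\end{theorem}

\begin{proof}
Let $Q$ be convergent.
The equation $Q^2=0$ says that the vector fields $\partial/\partial x^k+\sum_ic^i_k\,\partial/\partial\chi^i$ commute.
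Since the $c^i_k$ are holomorphic in $\chi$, the real vector fields obtained by adding $\sum_i\bar c^i_k\,\partial/\partial\bar\chi^i$ commute as well, and define a foliation transverse to the fibers.
Transport along its leaves to the fiber over a point $x_0$ is a smooth map $F(x,\chi)$ defined near $(x_0,0)$.
It is biholomorphic in $\chi$, satisfies $QF=0$, and is real for real $\chi$ if $\KK=\RR$.

Set $y=F(\cdot,0)$. At $\chi=0$, condition (c) turns $QF=0$ into $dy=\sum_i\xi^i\,\partial F/\partial\chi^i$. So $dy$ frames the annihilator of $A$.
Given two such maps $F_a$ and $F_b$ defined near $(x,0)$, set $H_{ab}=F_a(x,\cdot)\circ F_b(x,\cdot)^{-1}$.
The maps $F_a$ and $H_{ab}\circ F_b$ are constant along the leaves and agree on the fiber over $x$. They thus agree near $(x,0)$, and $y_a=H_{ab}\circ y_b$.

Conversely, let $(y_a)$ be a transverse analytic structure.
If an analytic function $H$ satisfies $H\circ y_b=0$ near $x$, differentiation shows that its partial derivatives do too. By induction, the germ of $H$ at $y_b(x)$ vanishes.
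Hence the germs $H_{ab}$ are unique and satisfy $H_{ac}=H_{ab}\circ H_{bc}$.

Let $\lambda_a(x):B_x\to\KK^r$ be the isomorphism induced by $dy_a$, and let $(\varphi_a)$ be a partition of unity subordinate to $(W_a)$.
For $x\in W_b$ and $z$ near $y_b(x)$, set
\[ \ell_b(x,z)=\sum_a\varphi_a(x)\,\lambda_a(x)^{-1}\big(H_{ab}(z)-y_a(x)\big). \]
This map is smooth, and holomorphic in $z$.
At $z=y_b(x)$, it vanishes and its derivative in $z$ is $\lambda_b(x)^{-1}$.
Let $F_b(x,\cdot)$ be the local inverse of $\ell_b(x,\cdot)$.
Since $\ell_c(x,\cdot)=\ell_b(x,\cdot)\circ H_{bc}$, we have $F_b=H_{bc}\circ F_c$.

The lift $Q$ of the de Rham differential defined by $QF_b=0$ is therefore independent of $b$, and it is convergent.
The vector field $Q^2$ is vertical and kills $F_b$, so it vanishes.
At $\chi=0$, we have $Q\chi=-\lambda_b^{-1}dy_b=-\xi$, which is condition (c). Condition (b) follows because $A$ is involutive.
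\end{proof}

\begin{corollary}\strut
\begin{enumerate}
\item For the Reeb foliation of $S^3$, the series $d_L^{\nabla^\lightning}$ is the Taylor series of a smooth homological vector field, but it is not convergent for any choice of $j$ and $\nabla$.
\item There is a smooth complex Lie pair over an open subset of $\RR^3$ which admits no convergent Fedosov vector field.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The compact leaf has a holonomy germ which is the identity on one side only. Such a germ is not analytic in any coordinate, so the foliation has no transverse analytic structure (see~\cite{Ha}). Apply Theorems~\ref{thm:pairs} and~\ref{thm:conv}.

(2) Nirenberg \cite{Ni} constructed a smooth, nowhere vanishing complex vector field near $0\in\RR^3$ whose only germs of first integrals at $0$ are the constants.
The line bundle $A$ which it spans admits no map $y_a$ near $0$.
\end{proof}

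\end{document}
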